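\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasiconformal deformation of SLE and the least dimension\\ of its images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $\kappa\in(0,4]$, the chordal $\SLE_\kappa$ trace is mapped by quasiconformal self-maps of the upper half-plane onto curves of Hausdorff dimension arbitrarily close to one. The dilatation needed to reach a given dimension has a deterministic bound, and no quasiconformal map reaches dimension one. This solves, for simple SLE curves, a problem raised by Sung and Wang. The maps come from a deterministic straightening theorem for curves that are regular at most scales around each of their points.
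\end{abstract}

\section{Introduction}

In 1973, Gehring and V\"ais\"al\"a \cite{GV} began the study of how quasiconformal maps change Hausdorff dimension, and Astala \cite{Astala} later found the sharp bounds valid for all planar sets. How far the dimension of a \emph{given} set can be lowered is a different question. For a curve, the trivial lower bound is one, and it is reached by quasiarcs. The Schramm--Loewner evolution $\SLE_\kappa$ with $\kappa\le4$ is a simple curve \cite{RS} of dimension $1+\kappa/8$ \cite{Beffara}, but it is not a quasiarc, since it nearly closes loops at all scales. Sung and Wang \cite{SW} computed how a chord responds to deformations whose Beltrami coefficient is supported away from it. Such deformations preserve dimension. Referring to \cite{BHL}, they pointed to the problem of finding the least dimension of a general quasiconformal image of SLE.

Our first result solves this problem whenever the curve is simple. We write $\dim$ for Hausdorff dimension and $\HH$ for the upper half-plane, and we identify curves with their traces.

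\begin{thm}\label{thm:upper}
Let $\kappa\in(0,4]$ and let $\eta$ be a chordal $\SLE_\kappa$ in $(\HH;0,\infty)$. For every $p>1$ there is a deterministic $K=K(\kappa,p)$ such that, almost surely, there is a $K$-quasiconformal homeomorphism $\omega$ of $\C$, equal to the identity on $\C\smallsetminus\HH$, with
\[
\dim\omega(\eta)\le p .
\]
\end{thm}

The dilatation has to blow up as $p\to1$.

\begin{thm}\label{thm:lower}
For every $\kappa\in(0,4]$ and $K\ge1$ there is a deterministic $p_K>1$ such that, almost surely, $\dim\omega(\eta[s,t])\ge p_K$ for all $s<t$ and all $K$-quasiconformal homeomorphisms $\omega$ of $\C$.
\end{thm}

\begin{cor}
For $\kappa\in(0,4]$, almost surely, the infimum of $\dim\omega(\eta)$ over the quasiconformal homeomorphisms $\omega$ of $\C$ equals one and is not attained.
\end{cor}

Most earlier work concerns the \emph{conformal dimension}, where one allows quasisymmetric maps into arbitrary metric spaces. It equals one for nice spaces with enough local cut points \cite{CP}, and it is at most one for uniformly perfect boundaries of John domains \cite{Kin}. Among random spaces, it has been computed for the Brownian graph \cite{BHL} and for the Brownian sphere and tree \cite{MT1,MT2}. Kinneberg \cite[Question~3]{Kin} asked whether it equals one for SLE with $\kappa<4$, and Theorem~\ref{thm:upper} implies that it does. Deformations of the plane itself are much more constrained than changes of metric. For instance, the dimension of the Sierpi\'nski carpet can be lowered quasisymmetrically \cite{KL}, but \cite{BHL} records as open whether a quasiconformal map of $\C$ can lower it at all. The closest planar results that we know are those of Bishop and Tyson \cite{BT} and Tyson and Wu \cite{TW}, which use the exact self-similarity of the antenna set and the Sierpi\'nski gasket.

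We obtain Theorem~\ref{thm:upper} from a deterministic statement and a probabilistic one. Roughly, a chord is \emph{regular at most scales} if, in most annuli around each of its points, it does not nearly touch itself and often passes through nearly straight gates. See Definition~\ref{df:regular}.

\begin{thm}\label{thm:det}
Let $\eta$ be a simple chord in $(\HH;0,\infty)$ that is regular at most scales, with function $c(\cdot,\cdot)$, and let $p>1$. Then there is a $K$-quasiconformal homeomorphism $\omega$ of $\C$, equal to the identity on $\C\smallsetminus\HH$, with $\dim\omega(\eta)\le p$. The constant $K$ depends only on $p$ and $c(\cdot,\cdot)$.
\end{thm}

\begin{thm}\label{thm:reg}
For $\kappa\in(0,4]$, chordal $\SLE_\kappa$ is almost surely regular at most scales, with a deterministic function $c(\cdot,\cdot)$.
\end{thm}

The proof of Theorem~\ref{thm:det} rests on two observations. First, if a thin neighborhood of an arc is mapped conformally onto a long rectangle and then laid along a smooth path, the $p$-th powers of the diameters of the images of its Whitney squares have a small sum, however wild the arc is. Second, although every compactly supported straightening leaves some dilatation on the curve, this dilatation need not accumulate. Along a straight segment, any affine map agrees with a similarity, so the dilatation can be reset when the curve crosses a gate. This is the rank-one connection used in convex integration \cite{MS}.

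The idea of finding good annuli around all points at once is familiar from the work of Kavvadias, Miller and Schoug on $\SLE_4$ \cite{KMS}, which uses the Gaussian free field. We use the Markov property instead, together with a multi-scale version of the crossing estimates of Kemppainen and Smirnov \cite{KS}. Open questions are collected in Section~\ref{sec:comments}.

\section{Deformation of a single arc}\label{sec:arc}

\subsection{Necks, gates and the tree of arcs}

Let $\eta$ be a simple chord in $(\HH;0,\infty)$. Let $b\le10^{-3}$ be a small absolute constant, fixed in Section~\ref{sec:band}. Similarities preserve orientation.

\begin{df}
A \emph{$(c,h)$-neck} in a set $E$ is a pair of times $s<t$ with $\eta(s),\eta(t)\in E$, $|\eta(s)-\eta(t)|\le c$ and $\diam\eta[s,t]\ge h$.

An \emph{$\iota$-gate} is a subarc $\eta(I)$, together with a similarity $\sigma$ and an increasing homeomorphism $\vartheta:I\to[-10,10]$, such that
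\[
|\sigma^{-1}(\eta(t))-\vartheta(t)|\le\iota\quad(t\in I),\qquad |\sigma^{-1}(\eta(t))|\ge10-\iota\quad(t\notin I).
\]
Its \emph{size} is $|\sigma'|$, and $\vartheta(t)$ is the \emph{parameter} of $\eta(t)$. A \emph{gate} is a $(b/10)$-gate.
\end{df}

\begin{df}\label{df:regular}
The chord is \emph{$(h,c)$-regular at $(x,r)$} if it has no $(cr,hr)$-neck in the annulus $\{hr<|y-x|<r/h\}$, and every subarc of diameter at least $hr$ in this annulus contains a gate of size at least $cr$.

It is \emph{regular at most scales} if for all $h,\delta\in(0,1)$ there is $c=c(h,\delta)\in(0,h)$ with the following property. For every $x\in\eta\smallsetminus\{0\}$, the set of $k\in\mathbb N$ such that $\eta$ is not $(h,c)$-regular at $(x,2^{-k})$ has upper density at most $\delta$.
\end{df}

In Sections~\ref{sec:arc} and \ref{sec:chord}, $\eta$ is regular at most scales, $p\in(1,2)$ is fixed, and
\[
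\eps=\frac{p-1}{40},\qquad \tau=2^{-20},\qquad h_0=\frac{\tau}{100},\qquad c(h)=c\Big(h,\frac{\eps}{320}\Big).
\]
The constants $C$, and those implicit in $\asymp$, depend only on $p$.

An arc of diameter at least $r$ can be cut into finitely many arcs with diameters in $[r,2r]$: cut off arcs of diameter $r$ one after another, and merge the remainder with the last one. We say that an arc has \emph{level} $k$ if it is obtained in this way with $r=\tau^k$. Cut $\eta\smallsetminus\{0\}$ into countably many \emph{initial} arcs, each of some level $k\ge0$ and at distance at least $100\tau^k$ from $\R$. Then cut every arc of level $k$ into \emph{children} of level $k+1$, and so on.

For any subarc $\alpha$, let
\[
V(\alpha)=\{y\in\C:\dist(y,\alpha)<\dist(y,\eta\smallsetminus\alpha)\}.
\]
If $\alpha$ has level $k$ and starts at $x_\alpha$, its \emph{territory} is $U(\alpha)=V(\alpha)\cap B(x_\alpha,10\tau^k)\subset\HH$. This open set meets $\eta$ exactly in the interior of $\alpha$. Territories decrease from parent to child, and non-overlapping arcs have disjoint sets $V$.

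Let $Q_\alpha$ be the half-open square of the grid $\tau^k\Z^2$ containing $x_\alpha$. For a square $Q$ of side $\ell_Q$, let $B_Q$ be the concentric disk of radius $20\ell_Q$. Then $U(\alpha)\subset B_{Q_\alpha}$, and these disks also decrease from parent to child. For a $C^2$ map $\Phi$ on $B_Q$, put
\[
\|\Phi\|_Q=\sup_{B_Q}\|D\Phi\|,\qquad \mathcal N_Q(\Phi)=\ell_Q\,\frac{\sup_{B_Q}\|D^2\Phi\|}{\inf_{B_Q}\|D\Phi\|}.
\]
Fix a finite set $\mathcal A$ that is $1/200$-dense in the set of orientation-preserving real linear maps of norm $1$ and dilatation at most $4$.

Call an arc $\alpha$ of level $k$ \emph{$h$-tame} if $\eta$ has no $(c(h)\tau^k,h\tau^k)$-neck in $B(x_\alpha,20\tau^k)$, and every subarc of $\alpha$ of diameter at least $h\tau^k$ contains a gate of size at least $c(h)\tau^k$. This section proves the following.

\begin{prop}\label{prop:arc}
For every $\theta>0$ there are $h_1,h_2,h_3\le h_0$ and $K_0$, depending only on $p$, $\theta$ and $c(\cdot)$, with the following property. Let $\alpha$ be an arc of level $k$ that is $h_i$-tame for $i=1,2,3$, and let $A\in\mathcal A$. Then there are a $K_0$-quasiconformal homeomorphism $\varphi$ of $\C$, equal to the identity outside $U(\alpha)$, and a family $\mathcal S_1\sqcup\mathcal S_2$ of non-overlapping descendants of $\alpha$, such that:
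\begin{enumerate}[label=\textup{(\roman*)}]
\item The points of $\alpha$ not covered by the family lie on two segments and are fixed by $\varphi$.
\item If $\beta\in\mathcal S_1$, then $\varphi$ is the identity on $U(\beta)$.
\item If $\beta\in\mathcal S_2$ and $Q=Q_\beta$, then $B_Q\subset U(\alpha)$, the map $\varphi$ is smooth on $B_Q$, the dilatation of $A\circ\varphi$ there is at most $2$, and
\[
\mathcal N_Q(\varphi)\le10^{-6},\qquad \ell_Q\|\varphi\|_Q\le10^{-6}\tau^k .
\]
\item With $\mathcal Q_i=\{Q_\beta:\beta\in\mathcal S_i\}$, each square being counted once,
\[
\sum_{Q\in\mathcal Q_1}\ell_Q^{p-\eps}+\sum_{Q\in\mathcal Q_2}\ell_Q^{p-\eps}\|\varphi\|_Q^p\le\theta\,\tau^{k(p-\eps)}.
\]
\end{enumerate}
\end{prop}

\subsection{Two corridors around the arc}

Rescale and translate so that $k=0$ and $x_\alpha\in[0,1)^2$. We will choose $h_1$ first and $h_3$ last. Put $g=c(h_1)/2$ and $h_2=g$, and assume $h_3<g/10$.

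The initial and final subarcs of $\alpha$ of diameter $h_1$ contain gates. Perturbing their similarities, we obtain two $(b/5)$-gates of sizes $s_0,s_1\in[g,h_1]$ whose similarities $\sigma_0,\sigma_1$ lie in a finite set depending only on $g$. Each gate stays out of the disk of the other, so
\begin{equation}\label{eq:apart}
|\sigma_0(0)-\sigma_1(0)|\ge9\max(s_0,s_1).
\end{equation}
Let $Y$ be the subarc from parameter $1/2$ in the first gate to parameter $-1/2$ in the second. Let $\alpha'\supset Y$ be the subarc from parameter $-5$ in the first gate to parameter $5$ in the second.

For $a\in\{b,1\}$ and $c>0$, let $W(a,c)$ be the union of the two \emph{boxes}
\[
\sigma_0\big((0,1)\times(-a,a)\big),\qquad \sigma_1\big((-1,0)\times(-a,a)\big),
\]
and of the open disks of radius $2c$ centered at the points of $c\Z^2$ within distance $c$ of $Y$. These disks cover the $c$-neighborhood of $Y$ and lie in its $3c$-neighborhood. Let $\widehat W(a,c)$ be the union of $W(a,c)$ and the bounded components of its complement. It is a simply connected domain. Set
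\[
c_2=\frac{\min(c(h_2),bg)}{100},\quad c_3=\frac{\min(c(h_3),c_2)}{100},\quad O=\widehat W(1,c_2),\quad D=\widehat W(b,c_3)\subset O .
\]
There are finitely many possibilities for $O$ once $h_1$ is fixed, and for $D$ once $h_3$ is also fixed. Let $e_j=\sigma_j(\{0\}\times[-b,b])$ for $j=0,1$.

\begin{lem}\label{lem:corridor}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Within $\sigma_0(\{|z|<7,\ \Re z<1/3\})$, each of $O$ and $D$ coincides with its box. The symmetric statement holds at $\sigma_1$.
\item $O\subset V(\alpha')\cap U(\alpha)$.
\item Every point of $\eta$ lies in $D$, on $e_0\cup e_1$, or outside $\overline O$. Points of $\eta\cap D$ are at distance at least $c_3$ from $\partial D\smallsetminus(e_0\cup e_1)$.
\item If $y\in D$ and $3\le|\sigma_0^{-1}(y)|\le4$, then $\dist(y,\partial D)\le3h_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be either $W(1,c_2)$ or $W(b,c_3)$. The two components of $\alpha'\smallsetminus Y$ have diameter at least $h_2$, so by tameness $\eta\smallsetminus\alpha'$ is at distance at least $c(h_2)$ from $Y$. By the definition of a gate, a point of the $j$-th box is within $2s_j$ of $\alpha'$ and at distance more than $4s_j$ from $\eta\smallsetminus\alpha'$. Hence $W\subset V(\alpha')$, and $\eta\smallsetminus\alpha'$ is at positive distance from $W$.

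Both components of $\eta\smallsetminus\alpha'$ leave the disk $B(x_\alpha,10)$, which contains $W$. They therefore lie in the unbounded component of $\C\smallsetminus W$. The region in (a) meets $W$ only in the box, by \eqref{eq:apart} and the definition of $Y$. The rest of that region is connected and contains an endpoint of $\alpha'$, so it also lies in the unbounded component. This proves (a). Part (c) follows, since each point of $\alpha'\smallsetminus Y$ lies within $bs_j/5$ of the axis of its gate.

Let $y$ be in a bounded component of $\C\smallsetminus W$, and let $q$ be a nearest point to $y$ in the closure of $\eta\smallsetminus\alpha'$. The segment $[y,q]$ contains some $y'\in W$, and
\[
\dist(y,\alpha')\le|y-y'|+\dist(y',\alpha')<|y-y'|+|y'-q|=|y-q|.
\]
This proves (b).

Suppose (d) fails. As $Y$ is nowhere dense, we may move $y$ slightly so that $y\notin Y$ and still $\overline B(y,3h_3)\subset D$. Take a Jordan curve in $D$ surrounding this disk and the finitely many holes of $W(b,c_3)$. It lies in $W(b,c_3)$. Its portions inside a box can be replaced, within $\sigma_j(B(0,2))$, by paths that follow $Y$. We get a closed curve $\Gamma$ within distance $3c_3$ of $Y$ that avoids $B(y,3h_3)$ and winds once around $y$.

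Cut $\Gamma$ into pieces of diameter at most $c_3$, and replace their endpoints by nearest points of $Y$. Consecutive points are within $7c_3\le c(h_3)$, so they bound subarcs of $Y$ of diameter less than $h_3$. These subarcs form a closed curve in $Y$ that is homotopic to $\Gamma$ in $\C\smallsetminus\{y\}$. But every closed curve in the arc $Y$ is contractible in $Y$, a contradiction.
\end{proof}

\subsection{Laying the inner corridor along a band}\label{sec:band}

Let $\Psi$ map $D$ conformally onto a rectangle $R=(0,m)\times(-1,1)$, sending $e_0$ and $e_1$ to its left and right sides. In the coordinate $\zeta=\sigma_0^{-1}/b$, the part of $D$ described in Lemma~\ref{lem:corridor}(a) is $(0,\frac1{3b})\times(-1,1)$. There, $\Im(\Psi-\zeta)$ is harmonic and bounded by $2$. It vanishes on the horizontal sides and has zero normal derivative on $e_0$. Hence $\Psi-\zeta$ and its derivatives are exponentially small in $1/b$ on $\{\Re\zeta\le3\}$. We fix $b$ so that they are at most $10^{-3}$ up to order three.

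Interpolate between $\zeta$ and $\Psi$ on $\{1\le\Re\zeta\le2\}$ with a fixed cutoff function of $\Re\zeta$, and do the same at $e_1$. This gives a diffeomorphism $\widetilde\Psi:D\to R$ of dilatation at most $1.1$, which is a similarity near each $e_j$ and equals $\Psi$ away from the ends.

Let $\rho(x)=|(\Psi^{-1})'(x)|$ for $x\in[0,m]$. By Koebe's theorems and the description of the ends,
\begin{equation}\label{eq:rho}
\rho\le C,\qquad|(\log\rho)'|\le4,\qquad|(\log\rho)''|\le C,\qquad\rho(0)\asymp s_0,\quad\rho(m)\asymp s_1 .
\end{equation}
The curve $\Psi^{-1}([0,m])$ has length at least $g$ in the annulus of Lemma~\ref{lem:corridor}(d), and $\rho\le12h_3$ there. Therefore
\begin{equation}\label{eq:long}
J:=\int_0^m\rho^{1/40}\,\dd x\ge g\,(12h_3)^{-39/40}\longrightarrow\infty\qquad\text{as }h_3\to0,
\end{equation}
and $m\to\infty$ as well. All limits in this subsection are taken as $h_3\to0$ with $h_1$ fixed, and they are uniform in $\alpha$.

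The domain $A(O)$ contains the half-disk of radius $s_j/4$ centered at $A\sigma_j(0)$ whose diameter contains $A(e_j)$. Choose a smooth simple path $\gamma:[0,\Lambda]\to\C$ of unit speed from $A\sigma_0(0)$ to $A\sigma_1(0)$, with its interior in $A(O)$. We require that it meet the concentric half-disks of radius $s_j/5$ exactly in the radii perpendicular to $A(e_j)$. The path depends only on $(O,\sigma_0,\sigma_1,A)$, so it ranges over a finite set that does not depend on $h_3$.

Let $w_j\le bs_j$ be half the length of $A(e_j)$. Define
\begin{equation}\label{eq:w}
w(x)=u_0e^{-x/10}+u_1e^{-(m-x)/10}+t\rho(x)^{1/40},
\end{equation}
where $u_0,u_1,t$ solve the linear equations $w(0)=w_0$, $w(m)=w_1$ and $\int_0^mw=\Lambda$. By \eqref{eq:long}, the solution exists for small $h_3$ and satisfies
\[
u_j\to w_j,\qquad tJ\to\Lambda-10(w_0+w_1)>0 .
\]
So $u_0,u_1,t>0$ and $t\to0$. By \eqref{eq:rho}, $|w'|\le w/10$ and $|w''|\le Cw$. Put $\lambda(x)=\int_0^xw$ and
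\[
G(x+iy)=\gamma(\lambda(x))+iy\,w(x)\,\gamma'(\lambda(x)),\qquad x+iy\in\overline R .
\]

\begin{lem}\label{lem:band}
For small $h_3$, the map $G$ embeds $\overline R$ in $A(O\cup e_0\cup e_1)$ and has dilatation at most $1.5$. Moreover, $\|DG\|\asymp w$, $\|D^2G\|\le Cw$, and $G\circ\widetilde\Psi=A$ on $e_0\cup e_1$.
\end{lem}

\begin{proof}
For bounded $x$ we have $\lambda(x)\le10w_0+o(1)$, and $10w_0\le s_0/100$. The same holds at the other end. Hence $w\to0$ uniformly on the set where $s_0/10\le\lambda\le\Lambda-s_1/10$. On the two remaining parts, $\gamma$ is straight and $w\le2w_j$, so $G$ is injective there with image in the half-disks. The tubular neighborhood theorem now shows that $G$ is an embedding.

Write $\gamma''=i\mathsf k\gamma'$. Then
\[
G_y=iw\gamma',\qquad G_x=w\gamma'\big(1+iy\,w'/w-y\,w\mathsf k\big).
\]
Since $\mathsf k=0$ on the straight parts, $w\mathsf k$ and $w^2\mathsf k'$ tend to zero uniformly. The derivative bounds follow. On $e_j$, both $G\circ\widetilde\Psi$ and $A$ are affine, and they agree by the choice of $w_j$ and of the direction of $\gamma$.
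\end{proof}

\subsection{Proof of Proposition~\ref{prop:arc}}

\emph{The map.} Let $D'=\widetilde\Psi^{-1}([0,m]\times[-b',b'])$, where $b'<1$ is so close to $1$ that $D'$ contains every point of $D$ at distance at least $c_3/2$ from $\partial D\smallsetminus(e_0\cup e_1)$. Set
\[
\varphi=A^{-1}\circ G\circ\widetilde\Psi\quad\text{on }D'.
\]
Then $A\circ\varphi$ has dilatation at most $2$ on $D'$. The closed bands $D'$ and $\varphi(D')$ lie in $O$, except for their two common end segments, on which $\varphi$ is the identity.

Map $O$ conformally onto a rectangle, with the outer ends of its two boxes as vertical sides. Let $O'$ be the preimage of a slightly thinner rectangle whose closure contains both bands, away from its horizontal sides. Each band cuts $O'$ into two Jordan domains with piecewise smooth boundaries and no cusps. Map their boundaries by $\varphi$ along the band and by the identity elsewhere. These are bi-Lipschitz maps between quasicircles, so they extend quasiconformally. Extending by the identity outside $O'$, we obtain a quasiconformal homeomorphism $\varphi$ of $\C$ that is the identity outside $O\subset U(\alpha)$. All choices depend only on $(O,D,\sigma_0,\sigma_1,A)$. There are finitely many of these, which gives $K_0$.

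\emph{The family.} Let $d(y)=\dist(y,\partial D)$ and let $\delta_0$ be a small constant. Descend the tree from $\alpha$ and stop at the first descendant $\beta$ such that
\begin{enumerate}[label=(\arabic*)]
\item $U(\beta)\cap O=\varnothing$, or
\item $x_\beta\in D$ and $\ell_{Q_\beta}\le\delta_0\,d(x_\beta)$.
\end{enumerate}
These two cases define $\mathcal S_1$ and $\mathcal S_2$. Property (ii) is immediate, and (i) follows from Lemma~\ref{lem:corridor}(c).

For $y\in D$, write $x=\Re\Psi(y)$ and $\Delta=\dist(\Psi(y),\partial R)$. Koebe's theorems give $|\Psi'|\asymp\Delta/d$ and $|\Psi''|\le C|\Psi'|/d$. Applied to $\Psi^{-1}$ in the unit disk centered at $x$, they also give
\begin{equation}\label{eq:koebe}
d\ge C^{-1}\rho(x)\Delta^2 .
\end{equation}
Near the two ends, \eqref{eq:koebe} follows from the explicit description of $\Psi$. By Lemma~\ref{lem:band}, on $D'$ we have
\[
\|D\varphi\|\asymp w(x)\Delta/d,\qquad\|D^2\varphi\|\le Cw(x)\Delta/d^2 .
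\]
For $Q\in\mathcal Q_2$ and small $\delta_0$, Lemma~\ref{lem:corridor}(c) shows that $B_Q\subset D'$. Since $w\le1$, we obtain (iii) by fixing $\delta_0$ small enough.

\emph{The sum over $\mathcal Q_2$.} The parent of an arc in $\mathcal S_2$ was not stopped, so $\ell_Q\asymp d$ on each $Q\in\mathcal Q_2$. These squares thus have bounded overlap. We change variables by $\Psi$ and use \eqref{eq:koebe} and $p-2-2\eps>-1$ to get
\begin{align*}
\sum_{Q\in\mathcal Q_2}\ell_Q^{p-\eps}\|\varphi\|_Q^p
&\le C\int_D(w\Delta)^p\,d^{-2-\eps}\,\dd^2y
\le C\int_Rw^p\rho^{-\eps}\Delta^{p-2-2\eps}\,\dd^2\zeta\\
&\le C\int_0^mw^p\rho^{-\eps}\,\dd x .
\end{align*}
By \eqref{eq:rho}, $\rho(x)\ge\rho(0)e^{-4x}$. As $p/10-4\eps=1/10$, the first term of \eqref{eq:w} contributes at most $Cs_0^{p-\eps}$. Likewise, the second contributes at most $Cs_1^{p-\eps}$. As $p/40-\eps=1/40$, the third contributes at most $Ct^pJ\le C\Lambda t^{p-1}$.

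\emph{The sum over $\mathcal Q_1$.} Let $\beta\in\mathcal S_1$ and $\ell=\ell_{Q_\beta}$. The interior of $\beta$ avoids $O\supset Y$, so $\beta$ lies in an end subarc of $\alpha$ of diameter $h_1$, and $\ell\le h_1$. The territory of its parent $\beta^*$ meets $O\subset V(\alpha')$, so $\beta^*$ overlaps $\alpha'$. Since $\beta^*\supset\beta$, it contains a point of $\alpha'\smallsetminus O$. This point lies on the outer half of a gate and is within $12\ell/\tau$ of $O$. By Lemma~\ref{lem:corridor}(a), it is within $C\ell$ of $e_0\cup e_1$. Hence $\mathcal Q_1$ contains at most $Ch_1/\ell$ squares of side $\ell$. Since $p-\eps>1$, their total contribution is at most $Ch_1^{p-\eps}$.

The left side of (iv) is therefore at most $Ch_1^{p-\eps}+C\Lambda t^{p-1}$. Choose $h_1$ so that the first term is at most $\theta/2$. Then $\Lambda$ is bounded and $t\to0$ as $h_3\to0$, so we can choose $h_3$ to make the second term at most $\theta/2$. \qed

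\section{Deformation of a regular chord}\label{sec:chord}

In this section we prove Theorem~\ref{thm:det}. Put $N=100/c(h_0)^2$, and apply Proposition~\ref{prop:arc} with $\theta=\tau^2/(400N)$. Call a level $k$ \emph{regular at $x$} if $\eta$ is $(h_i,c(h_i))$-regular at $(x,\tau^{k+1})$ for $i=0,1,2,3$. Since $\tau=2^{-20}$, for every $x\in\eta\smallsetminus\{0\}$,
\begin{equation}\label{eq:density}
\text{the levels that are not regular at $x$ have upper density at most }4\cdot20\cdot\frac{\eps}{320}=\frac\eps4 .
\end{equation}

\subsection{Construction of the map}

A \emph{node} $\mathfrak n$ consists of a square $Q$, a finite family of arcs $\alpha$ with $Q_\alpha=Q$, and an orientation-preserving $C^2$ map $\Phi$ on $B_Q$ with dilatation at most $4$ and $\mathcal N_Q(\Phi)\le10^{-4}$. Its \emph{mass} is
\[
M(\mathfrak n)=\ell_Q^{p-\eps}\|\Phi\|_Q^p .
\]
We modify a current map $F$, starting from the identity, and maintain the following property:
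\begin{equation}\label{eq:inv}
\text{when a node is created, $F=\Phi$ on $U(\alpha)$ for each of its arcs $\alpha$.}
\end{equation}
Each initial arc forms a node with $\Phi=\mathrm{id}$.

We now define the offspring of a node $\mathfrak n$ of level $k$. Take all children of its arcs, group them by their squares, and restrict $\Phi$. This gives at most $100\tau^{-2}$ \emph{subnodes}, each of mass at most $\tau M(\mathfrak n)$. A subnode is \emph{good} if it has at most $N$ arcs and each is $h_i$-tame for $i=1,2,3$. A subnode that is not good is declared an offspring of $\mathfrak n$.

For a good subnode with square $Q$, the bound on $\mathcal N_Q(\Phi)$ gives $A\in\mathcal A$ and $\mu>0$ with $\|D\Phi-\mu A\|\le\mu/100$ on $B_Q$. So $\Phi\circ A^{-1}$ has dilatation at most $1.1$. For each arc $\alpha$ of the subnode, apply Proposition~\ref{prop:arc} and replace $F$ by $F\circ\varphi$. Group the arcs of $\mathcal S_1$ by their squares and give them the map $\Phi$. Group the arcs of $\mathcal S_2$ by their squares and give them the map $\Phi\circ\varphi$. These groups are the remaining offspring of $\mathfrak n$.

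We check that they are nodes. This is clear for $\mathcal S_1$. For a square $Q'\in\mathcal Q_2$, the map
\[
\Phi\circ\varphi=(\Phi\circ A^{-1})\circ(A\circ\varphi)
\]
has dilatation at most $2.2$ on $B_{Q'}$, whatever the dilatation of $\Phi$ was. Moreover,
\[
\|D(\Phi\circ\varphi)\|\ge\tfrac14\|D\Phi\|\,\|D\varphi\|,\qquad
\|D^2(\Phi\circ\varphi)\|\le\|D^2\Phi\|\,\|D\varphi\|^2+\|D\Phi\|\,\|D^2\varphi\| .
\]
Together with (iii), these give $\mathcal N_{Q'}(\Phi\circ\varphi)\le10^{-4}$. Property \eqref{eq:inv} is preserved, because $\varphi$ maps $U(\alpha)$ onto itself and is the identity elsewhere.

There are countably many replacements. Carry them out one at a time, ancestors before descendants. A replacement changes $F$ only on $U(\alpha)$, where the new map is $\Phi\circ\varphi$. Hence all the maps $F$ are $4K_0$-quasiconformal and equal to the identity on $\C\smallsetminus\HH$. Let $\omega$ be a subsequential locally uniform limit. It has the same two properties.

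\subsection{Dimension of the image}

Let $\alpha$ be an arc of a node $(Q,\Phi)$. Every later map $\varphi$ is supported either in $U(\alpha)$ or in its complement, so it preserves $U(\alpha)$. By \eqref{eq:inv}, $\omega(\alpha)\subset\overline{\Phi(B_Q)}$. Thus
\begin{equation}\label{eq:diam}
(\diam\omega(\text{union of the arcs of }\mathfrak n))^p\le40^p\,\ell_Q^{\eps}\,M(\mathfrak n).
\end{equation}

Call a node of level $k$ \emph{regular} if $k$ is regular at some point of its arcs.

\begin{lem}\label{lem:mass}
The total mass of the offspring of $\mathfrak n$ is at most $M(\mathfrak n)/2$ if $\mathfrak n$ is regular, and at most $\tau^{-2}M(\mathfrak n)/2$ in any case.
\end{lem}

\begin{proof}
By (iv), the offspring coming from good subnodes have total mass at most
\[
100\tau^{-2}N\theta\, M(\mathfrak n)=M(\mathfrak n)/4 .
\]
The other subnodes have total mass at most $100\tau^{-1}M(\mathfrak n)$. This gives the second bound.

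Suppose that $k$ is regular at a point $x$ of the arcs of $\mathfrak n$. Consider a subnode whose square is at distance at least $40\tau^{k+1}$ from $x$. For each of its arcs $\alpha$, the disk $B(x_\alpha,20\tau^{k+1})$ lies in the four annuli of regularity, so $\alpha$ is $h_i$-tame for $i=0,\dots,3$. Split each arc at a point into two arcs of diameter at least $\tau^{k+1}/2$. By $h_0$-tameness, the splitting points are more than $c(h_0)\tau^{k+1}$ apart, so there are at most $N$ of them. The subnode is therefore good. At most $10^4$ subnodes remain, with total mass at most $10^4\tau M(\mathfrak n)\le M(\mathfrak n)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
It suffices to bound $\dim\omega(\alpha_0)$ for each initial arc $\alpha_0$. Let $j(\mathfrak n)$ be the number of strict ancestors of $\mathfrak n$ that are not regular. By Lemma~\ref{lem:mass}, the sum of $\tau^{2j(\mathfrak n)}M(\mathfrak n)$ over a generation of nodes is at most half the sum over the previous generation. Hence
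\[
\sum_{\mathfrak n}\tau^{2j(\mathfrak n)}M(\mathfrak n)<\infty,
\]
the sum being over all nodes descending from $\alpha_0$.

Suppose that $x\in\alpha_0$ belongs to an infinite chain of nodes. Their levels are distinct, and the levels of the non-regular ones are not regular at $x$. By \eqref{eq:density}, all but finitely many nodes of the chain satisfy $2j(\mathfrak n)\le\eps k$, where $k$ is the level of $\mathfrak n$. For such nodes, the right side of \eqref{eq:diam} is at most $40^p\tau^{2j(\mathfrak n)}M(\mathfrak n)$. So $\omega(x)$ lies in infinitely many sets of a fixed family whose diameters have summable $p$-th powers. These points $\omega(x)$ form a set of zero $p$-dimensional Hausdorff measure.

Every other point of $\alpha_0$ is an endpoint of an arc, or is left uncovered in some application of Proposition~\ref{prop:arc}(i). In the second case, it is fixed by the corresponding $\varphi$ and by all later maps, so $\omega=\Phi$ at that point. The images of these points thus lie in a countable union of points and Lipschitz curves. Therefore $\dim\omega(\alpha_0)\le p$, and we may take $K=4K_0$.
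\end{proof}

\section{Deformation of SLE}\label{sec:sle}

From now on, $\eta$ is a chordal $\SLE_\kappa$ with $\kappa\in(0,4]$. Let $D_t=\HH\smallsetminus\eta(0,t]$, and let $f_t:D_t\to\HH$ be the centered Loewner chain. Almost surely, $\eta$ is simple, meets $\R$ only at $0$, and tends to $\infty$ \cite{RS}. Besides scaling and the domain Markov property, we use the following three results.

\begin{enumerate}[label=(F\arabic*)]
\item (Condition G3 of \cite{KS}, verified there for $\SLE_\kappa$ with $\kappa<8$.) Let $T$ be a stopping time, and let $\mathsf A$ be an annulus with radii $r<R$ whose inner circle meets $\partial D_T$. A crossing of $\mathsf A$ after time $T$ is \emph{unforced} if it lies in a component of $\mathsf A\cap D_T$ that does not separate $\eta(T)$ from $\infty$ in $D_T$. The conditional probability of an unforced crossing is at most $C(r/R)^\nu$, where $C,\nu>0$ depend only on $\kappa$. In particular, after first reaching $\{|z|=R\}$, the curve returns to $\{|z|\le r\}$ with conditional probability at most $C(r/R)^\nu$.
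\item (Support theorem \cite{TY}.) For any simple curve in $\HH$ started at $0$ and parametrized by capacity, $\eta$ stays within any given distance of it, uniformly over a compact time interval, with positive probability.
\item (\cite[Cor.~4.18]{Pom}.) If $F$ maps $\HH$ conformally into $\C$ and $w=x+iy\in\HH$, there are geodesic rays from $w$ to $(x-2y,x-y)$ and to $(x+y,x+2y)$ whose images each have length at most $C_0\dist(F(w),\partial F(\HH))$. Here $C_0\ge1$ is absolute.
\end{enumerate}

\subsection{A single visit to an annulus}

\begin{lem}\label{lem:gates}
Almost surely, for every $\iota>0$, every subarc of $\eta$ contains $\iota$-gates of arbitrarily small size.
\end{lem}

\begin{proof}
Fix small $\iota,s>0$. By (F2) and (F1), with positive probability $\eta$ closely follows the imaginary axis up to a large height and never returns to $B(0,2)$. It then has an $\iota$-gate of size $s$ centered at $i$. By scaling, with positive probability it has $\iota$-gates of size $sr$ centered at $ir$ for arbitrarily small dyadic $r$. Since $\eta[t,\infty)$ is at positive distance from $0$ for every $t>0$, this event belongs to the germ $\sigma$-field of the driving Brownian motion. So it has probability one.

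Apply this to $f_t(\eta(t+\cdot))$ for rational $t$. If $s$ is small compared with $\iota$, Koebe's theorem shows that $f_t^{-1}$ is close to a similarity on $B(ir,20sr)$, and maps these gates to $2\iota$-gates of $\eta$.
\end{proof}

The next lemma is uniform over the past of the curve.

\begin{lem}\label{lem:visit}
Let $0<c<h<1<R$ and $q>0$. There is $c'\in(0,c)$, and for each $g>0$ there is $g'>0$, such that the following holds. Let $E\subset\HH$ be a set whose open $10h$-neighborhood $E^+$ lies in $\HH$. Let $T$ be a stopping time at which $\eta(T)\notin E^+$, $E\subset B(\eta(T),R)$, and $\eta[0,T]$ has no $(c,h)$-neck in $E^+$. Then each of the following has conditional probability at least $1-q$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\eta$ has no $(c',h)$-neck in $E$;
\item every subarc of $\eta[T,\infty)$ in $E$ of diameter at least $h$ contains a gate of size in $[g',g]$.
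\end{enumerate}
\end{lem}

\begin{proof}
Write $F=f_T^{-1}$, $d(y)=\dist(y,\partial D_T)$ and $c_1=c/(4C_0)$. We first claim that for $w\in\HH$ and $\zeta\in\overline\HH$,
\begin{equation}\label{eq:fat}
|\zeta-\Re w|<\Im w,\quad|F(\zeta)-F(w)|\ge2h,\quad B(F(w),h)\subset E^+\quad\Longrightarrow\quad d(F(w))\ge c_1 .
\end{equation}
Otherwise, (F3) gives a crosscut of $D_T$ through $F(w)$, of length less than $c/2$, that separates $F(\zeta)$ from $\infty$. Its endpoints are points $\eta(s),\eta(s')\in E^+$. The crosscut and $\eta[s,s']$ form a Jordan curve, and $F(\zeta)$ lies in the closure of its inside. So $\diam\eta[s,s']\ge2h-c/2\ge h$. This is a neck, and the claim follows.

Let $y=F(\zeta)\in E\cap D_T$. Let $w$ be the lowest point on the vertical ray above $\zeta$ with $|F(w)-y|=2h$. By \eqref{eq:fat}, $c_1\le d(F(w))\le R+2$. The tip $F(0)$ is at distance at least $8h$ from $F([\zeta,w])$. So \eqref{eq:fat}, with $0$ in place of $\zeta$, shows that $d\circ F\ge c_1$ on the part of $[\zeta,w]$ above height $|\zeta|$. Points of that part at hyperbolic distance at least $1$ from each other have images at distance at least a constant times $c_1$, and these images lie in $\overline B(y,2h)$. Hence $\Im w\le C_1|\zeta|$, with $C_1$ depending only on $c$.

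The points $F(w)$ arising in this way lie in $B(\eta(T),R+2)$ and satisfy $d\ge c_1$. So we can select $n\le n(c,R)$ of the points $w$, say $w_1,\dots,w_n$, such that each $w$ is within hyperbolic distance $1/10$ of one of them. Then
\[
f_T(E\cap D_T)\subset\bigcup_iZ_i,\qquad Z_i=\Big\{\zeta:\ |\zeta-\Re w_i|\le2\Im w_i,\ \ |\zeta|\ge\frac{\Im w_i}{2C_1}\Big\}.
\]
It suffices to treat each $Z_i$ with an arbitrarily small probability of error. Let $\tilde\eta=f_T(\eta(T+\cdot))$, which is an $\SLE_\kappa$ independent of the past. By scaling, assume $\Im w_i=1$.

Since $\dist(\pm1,\tilde\eta)>0$ almost surely, scaling gives $M$ such that $\tilde\eta$ is unlikely to hit $Z_i$ when $|\Re w_i|>M$. Otherwise, $Z_i$ lies in $\{1/(2C_1)\le|\zeta|\le M+2\}$. With high probability, $\tilde\eta$ meets this half-annulus only inside a fixed compact set $L\subset\HH$. Let $L'\subset\HH$ be a fixed compact neighborhood of $L$. By Koebe's theorems and the bounds on $d(F(w_i))$, the following hold with uniform constants: $F$ is bi-Lipschitz on $L'$, it maps $L'$ to a positive distance from $\partial D_T$, and it is close to a similarity on small disks in $L'$.

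For small $c'$, the new curve in $F(L)$ is therefore at distance more than $c'$ from $\eta[0,T]$. Choose $h'$ so that every set of diameter at most $h'$ that meets $L$ lies in $L'$ and has an image of diameter less than $h$. A $(c',h)$-neck of the new curve with an endpoint in $F(L)$ gives a $(Cc',h')$-neck of $\tilde\eta$ in $L'$. As $\tilde\eta$ is injective and proper, the probability of this tends to zero with $c'$. This proves (i).

For (ii), fix a small $g''>0$. By Lemma~\ref{lem:gates} and compactness, there is $g_1>0$ such that, with high probability, every subarc of $\tilde\eta$ of diameter $h'$ that meets $L$ contains a $(b/20)$-gate of size in $[g_1,g'']$. If $g''$ is small enough, $F$ maps it to a gate of $\eta$ of size at most $g$ and bounded below.
\end{proof}

\subsection{Regularity at most scales}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $h,\delta\in(0,1)$, a compact set $H\subset\HH$, and $z\in H$. Let $L$ be the constant of Lemma~\ref{lem:cross}. For $r=2^{-k}$ and an integer $s$ to be chosen, consider the decreasing annuli
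\[
\mathsf A_k^j=\Big\{\Big(1+\frac js\Big)\frac{hr}4<|y-z|<\Big(3-\frac js\Big)\frac rh\Big\},\qquad0\le j\le s .
\]
Let $\mathsf A_k^*$ be obtained from $\mathsf A_k^0$ by dividing its inner radius and multiplying its outer radius by $e^{111L}$. A \emph{visit} to scale $k$ starts when $\eta$ hits the closure of $\mathsf A_k^0$ and ends when it next leaves $\mathsf A_k^*$. We consider $k_0\le k\le n$, where $k_0$ depends on $H$ and $h$, and $n$ is large. Then all these annuli lie in the range covered by Lemma~\ref{lem:cross}.

Choose $M=M(h)$ so that the annuli $\mathsf A_k^*$ with $k$ in one residue class modulo $M$ are disjoint. Visits within a class occupy disjoint time intervals, and each contains a crossing counted in Lemma~\ref{lem:cross}. So, outside an event of probability $2^{-4n}$, there are at most $5Mn$ visits in all. Take $s\ge10M/\delta$. Then at most $\delta n/2$ scales are visited more than $s$ times.

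Let $h'=h/(40s)$, so that the $10h'r$-neighborhood of $\mathsf A_k^j$ lies in $\mathsf A_k^{j-1}$. Fix $q>0$. Starting from $c_0=h'/2$ and applying Lemma~\ref{lem:visit} at scale $r$ with $h'$ in place of $h$, we get constants $c_0>c_1>\dots>c_s$. Put $g=c_s/100$, and let $g'$ be the least of the corresponding lower bounds for gate sizes.

For $j\le s$, say that the $j$-th visit to scale $k$ \emph{fails} if there is no $(c_{j-1}r,h'r)$-neck in $\mathsf A_k^{j-1}$ at its start, while at its end one of the following holds for the curve drawn so far:
\begin{itemize}
\item there is a $(c_jr,h'r)$-neck in $\mathsf A_k^j$;
\item some subarc of this visit in $\mathsf A_k^j$, of diameter at least $h'r$, contains no gate of size in $[g'r,gr]$.
\end{itemize}
Failure is decided by the end of the visit, and its conditional probability at the start is at most $2q$. A residue class has at most $sn$ such visits, and they occur one after another. So the probability that at least $\delta n/(2M)$ of them fail is at most $2^{sn}(2q)^{\delta n/(2M)}$. We choose $q$ to make this at most $2^{-4n}$.

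Outside an event of probability $(M+1)2^{-4n}$, all but $\delta n$ of the scales thus have at most $s$ visits and no failure. Consider such a scale. There is no neck in $\mathsf A_k^0$ before the first visit, and none is created between visits. By induction, the whole curve has no $(c_sr,h'r)$-neck in $\mathsf A_k^s$. Each subarc in $\mathsf A_k^s$ belongs to a single visit. If its diameter is at least $h'r$, it contains a gate of the curve drawn up to the end of that visit. If the gate is at distance at least $hr/4$ from $\partial\mathsf A_k^s$, then no later visit enters its disk, since that would create a $(c_sr,h'r)$-neck in $\mathsf A_k^s$. So it is a gate of the whole curve.

It follows that $\eta$ is $(h,\min(c_s,g'))$-regular at $(x,2^{-k})$ whenever $|x-z|\le h2^{-k}/4$. Now take a union bound over the $O(4^n)$ points $z\in H\cap2^{-n}\Z^2$ and apply the Borel--Cantelli lemma. Almost surely, for every $x$ in the interior of $H$ and all large $n$, regularity fails for at most $\delta n+O(1)$ values $k\le n$. The constant $\min(c_s,g')$ does not depend on $H$. We conclude by exhausting $\HH$, and by noting that it suffices to treat countably many $h$ and $\delta$.
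\end{proof}

Theorem~\ref{thm:upper} follows from Theorems~\ref{thm:det} and \ref{thm:reg}.

\subsection{Lower bound on the dimension}

For a planar continuum $\Gamma$, let $\beta_\Gamma(x,t)$ be the least width of a strip containing $\Gamma\cap B(x,t)$, divided by $t$. Graczyk, Jones and Mihalache \cite{GJM} proved that there is an absolute $c_*>0$ such that
\begin{equation}\label{eq:gjm}
\dim\Gamma\ge1+c_*\inf_{x\in\Gamma}\,\liminf_{r\to0}\frac1{\log(1/r)}\int_r^1\beta_\Gamma(x,t)^2\,\frac{\dd t}t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call a subarc a \emph{ring of size $s$} if it has diameter at most $3s$ and comes within $\iota s$ of every point of some circle $S$ of radius $s$. A $K$-quasiconformal map $\omega$ of $\C$ is quasisymmetric with bounds depending only on $K$. Hence $\omega(S)$ surrounds a disk of radius comparable to $\diam\omega(S)$. If $\iota=\iota(K)$ is small, every strip containing the image of a ring therefore has width at least $c(K)\diam\omega(S)$.

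Rings with any given tolerance occur with positive probability by (F2), and they are stable under maps close to similarities. These are the only properties of gates used in Lemmas~\ref{lem:gates} and \ref{lem:visit}. A ring also cannot be destroyed by the later curve. So the proof of Theorem~\ref{thm:reg} applies with rings in place of gates. Take $h=1/4$ and $\delta=1/2$. We obtain $c>0$ such that, almost surely, for every subarc $\alpha\subset\HH$ and every $x\in\alpha$, the set $\alpha\cap B(x,2^{2-k})$ contains a ring of size at least $c2^{-k}$, for a set of $k$ of lower density at least $1/2$.

Let $\Gamma=\omega(\alpha)$ and $t_k=\diam\omega(B(x,2^{2-k}))$. For these $k$, quasisymmetry gives $\beta_\Gamma(\omega(x),t)\ge\beta_0(K,\kappa)>0$ for all $t\in[t_k,2t_k]$. It also shows that the intervals $[t_k,2t_k]$ have bounded overlap and that $t_{k+1}/t_k$ is bounded below, in terms of $K$ alone. So the infimum in \eqref{eq:gjm} is bounded below by a positive constant depending only on $K$ and $\kappa$.
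\end{proof}

\section{Remarks and open questions}\label{sec:comments}

For $p<1+\kappa/8$, the support of the Beltrami coefficient in Theorem~\ref{thm:upper} must contain the whole curve, because a map that is conformal near a subarc preserves its dimension. These deformations thus lie outside the range of the variational formula of \cite{SW}. It would be interesting to describe the driving functions of the deformed curves.

Our constants come from finiteness and tightness arguments, and we obtain no rate. The least dimension of a $K$-quasiconformal image of $\SLE_\kappa$ tends to one as $K\to\infty$, and we do not know how fast. We also do not know whether $\omega$ can be taken conformal on one side of the curve, or whether the boundary of every H\"older domain has quasiconformal images of dimension close to one.

The non-simple range $\kappa\in(4,8)$ is not treated here. Our construction needs the curve to have thin simply connected neighborhoods. For $\kappa$ close to $8$, the trace contains a topological Sierpi\'nski carpet \cite{LZ}, and we expect the infimum to exceed one. For $\kappa$ close to $4$, a version of Proposition~\ref{prop:arc} for planar graphs may give the value one.

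\appendix
\section{Annulus crossings at many scales}

The following lemma bounds the number of visits in the proof of Theorem~\ref{thm:reg}. Its potential function is a multi-scale variant of the index of an annulus used in \cite{KS}.

\begin{lem}\label{lem:cross}
There is $L=L(\kappa)\ge1$ with the following property. Let $z\in\HH$, $0<r_0<\Im z$ and $n\ge1$. Let $S$ be the largest number of non-overlapping time intervals during each of which $\eta$ crosses an annulus centered at $z$, with ratio of radii $e^{111L}$, contained in $\{r_0e^{-nL}\le|y-z|\le r_0\}$. Then $\mathbb P(S\ge s)\le2^{-s}$ for all integers $s\ge4(n+1)$.
\end{lem}

\begin{proof}
Let $C_k$ be the circle of radius $r_0e^{-kL}$ about $z$, for $0\le k\le n$. The \emph{depth} of a point $y$ is $L^{-1}\log(r_0/|y-z|)$, truncated to $[0,n]$. A path is \emph{short} if its depth oscillates by at most $10$. Let $I_t$ be the least number of short paths whose concatenation joins $\eta(t)$ to $\infty$ in $D_t$. Then $I_0=1$ and $I_t\ge1$. We cut time into steps, most of which decrease $I$.

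\emph{Definition of a step.} Suppose that a step starts at a stopping time $T$, with the tip at depth $k_0$. A \emph{barrier} is a component of some $C_k\cap D_T$ that is a crosscut separating $\eta(T)$ from $\infty$. Barriers are linearly ordered from the tip to $\infty$. Any path from the tip to $\infty$ meets all of them, so they can accumulate only at the tip.

Let $\xi_0$ be the tip. Let $\xi_1$ be the first barrier whose depth differs from $k_0$ by at least $1$. For $i\ge1$, let $\xi_{i+1}$ be the first barrier after $\xi_i$ that lies on a different circle. Write $k_i$ for the depth of $\xi_i$. In a simply connected domain, if a circle separates two connected sets, then one of its components does. Hence $|k_1-k_0|<2$, and $|k_{i+1}-k_i|=1$ for $i\ge1$. Let $\xi_*$ be the first $\xi_i$ with $|k_i-k_0|\ge50$, if there is one.

The step ends at the first time $T'\le\infty$ at which one of the following occurs:
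\begin{enumerate}[label=(\alph*)]
\item $\eta$ hits $\xi_*$;
\item $\eta$ hits a circle $C_k$ that $\eta[0,T]$ does not meet;
\item $\eta$ completes an unforced crossing, relative to $D_T$, between two consecutive circles that meet $\eta[0,T]$ and have depths within $60$ of $k_0$; or it returns to some $\xi_i$, $i\ge1$, after hitting $\xi_{i+1}$.
\end{enumerate}

\emph{Case (c) is unlikely.} By (F1), the unforced crossings have total conditional probability at most $Ce^{-\nu L}$. Let $\lambda_i$ be the extremal distance between $\xi_i$ and $\xi_{i+1}$ in the region between them. These regions are disjoint, and a path joining $\xi_i$ to $\xi_{i+1}$ crosses the annulus between their circles. At most $110$ annuli occur before $\xi_*$. Testing with the metric $|\dd y|/(L|y-z|)$ on each of them gives $\sum_i1/\lambda_i\le C/L$.

The crosscuts $f_T(\xi_i)$ and $f_T(\xi_{i+1})$ separate $0$ from $\infty$ in $\HH$. Reflecting in $\R$ and applying Teichm\"uller's bound for ring domains \cite[Ch.~4]{Ahl}, we find
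\[
\max|f_T(\xi_i)|\le Ce^{-\pi\lambda_i}\min|f_T(\xi_{i+1})| .
\]
By (F1), a return from $\xi_{i+1}$ to $\xi_i$ has conditional probability at most $Ce^{-\pi\nu\lambda_i}\le C/\lambda_i$. So (c) has conditional probability at most $C/L$. We fix $L$ to make this at most $1/16$.

\emph{The curve stays near the barriers.} Let $t\in[T,T']$ be finite, let $i$ be the largest index such that $\xi_i$ has been hit by time $t$, and let $u$ be its first hitting time, with $u=T$ if $i=0$. We claim that the depth of $\eta[u,t]$ stays within $4$ of $k_i$.

During $[u,t)$, the curve stays in the region $\Omega$ between $\xi_{i-1}$ and $\xi_{i+1}$. Here the first constraint is omitted if $i\le1$, and the second if $\xi_{i+1}$ does not exist. All barriers in $\Omega$, and the two bounding it, have depth within $2$ of $k_i$. To move further than $4$ from $k_i$, the curve must first cross an annulus between consecutive circles whose depths both differ from $k_i$ by more than $2$. The component of this annulus in $D_T$ that it crosses lies in $\Omega$. If this component separated the tip from $\infty$, one of its boundary crosscuts would be a barrier in $\Omega$, which is impossible. So the crossing ends the step, by (b) or (c). This proves the claim. In particular, the depth oscillates by at most $110$ during a step.

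\emph{The change of $I$.} Let $P$ be a path realizing $I_T$. Let $P'$ start at $\eta(u)$, follow $\xi_i$ to the last point of $P$ on $\xi_i$, and then follow $P$. If $i=0$, let $P'=P$. This path meets $\eta[0,t]$ only in $\eta[u,t]$. Let $y$ be its last point on $\eta[u,t]$.

The remainder of $P'$ lies in $D_t$ and determines a prime end at $y$. The boundary arc of $D_t$ from the tip to this prime end lies over $\eta[u,t]$. Following this arc closely, and then $\xi_i$ if necessary, we join $\eta(t)$ in $D_t$ to the final part of $P$ by a single short path. Hence $I_t\le I_T+1$. In case (a), at least four of the short pieces of $P$ precede its last point on $\xi_*$, so $I_{T'}\le I_T-3$.

\emph{Counting steps.} Suppose that $s\ge4(n+1)$ steps are completed. Since $I\ge1=I_0$, at least $3s/4$ of them end by (b) or (c). At most $n+1$ end by (b), so at least $s/2$ end by (c). This has probability at most $2^s16^{-s/2}=2^{-s}$. Finally, each time interval counted by $S$ contains the end of a step in its interior, because its depth varies by $111$. So $S$ is at most the number of completed steps.
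\end{proof}

\end{document}
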